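\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\heading}[1]{\goodbreak\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent\ignorespaces}
\newcommand{\stmt}[2]{\bigskip\noindent{\bf #1}. {\it #2}\par}
\newcommand{\para}[1]{\bigskip\noindent{\it #1}. }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Reductive supergroups and the polar decomposition}

\bigskip\bigskip\noindent
Let $k$ be an algebraically closed field of characteristic zero. By a supergroup $\bG$ we mean an affine super group scheme of finite type over $k$, connected or not. Its finite dimensional super representations form a tensor category $Rep_k(\bG)$. Deligne [D] showed that every tensor category over $k$ with a tensor generator and with at most exponential growth of lengths is a twisted version $Rep_k(\bG,\varepsilon)$ of such a category. The twist has no effect on semisimplicity (lemma 6). To find the semisimple categories among these, one therefore has to find the $\bG$ for which $Rep_k(\bG)$ is semisimple. Such $\bG$ are called {\it reductive}.

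\bigskip
Write $G$ for the reduced group of $\bG$ and $\g=\g_+\oplus\g_-$ for its Lie superalgebra. Call $\g$ {\it reductive} if its center is even and the quotient by the center is a direct sum of simple Lie algebras and of orthosymplectic superalgebras $spo(1,2r)$, $r\geq 1$. We give a short proof of the following theorem of Weissauer.

\stmt{Theorem 1 {\rm ([W], theorem 2)}}{$Rep_k(\bG)$ is semisimple if and only if the algebraic group $G$ and the Lie superalgebra $\g$ are both reductive.}

\bigskip
The parity of the center is not mentioned in the introduction of [W], but it has to be understood in this way. Indeed, the additive supergroup of dimension $0|1$ has trivial $G$ and abelian $\g$, and it is not reductive. Theorem 1 will follow at once from

\stmt{Theorem 2}{The following are equivalent.
\begin{enumerate}
\item[(a)] $Rep_k(\bG)$ is semisimple.
\item[(b)] $G$ is reductive, and $x\in[[x,x],\g_-]$ for every $x\in\g_-$.
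\item[(c)] $G$ is reductive, and $\g=\fa\oplus\s_1\oplus\cdots\oplus\s_n$ is a direct sum of ideals with $\fa$ even and $\s_i\cong spo(1,2r_i)$.
\end{enumerate}}

The Lie superalgebras with semisimple representation category were found by Djokovic and Hochschild [DH]. Weissauer reduces theorem 1 to their result by comparing supergroups with Harish-Chandra triples, using a splitting theorem and differentiable supergroups. The simplest earlier proof known to us is that of Sherman [Sh], for connected $\bG$. It shows that $[x,x]$ is not semisimple for odd $x\neq0$ (a further criterion is given in [ES]). It takes three results as given: the description of representations by Harish-Chandra pairs [M], Koszul's model [Ko] of the coordinate ring, and the computation in [DH] of an invariant element for $spo(1,2r)$.

\bigskip
Our proof needs none of these. The first two are replaced by the polar decomposition $\bG=G\cdot\exp(\g_-)$, which we get by taking one logarithm. Condition (b) is then read off from a single linear coordinate function, without a partition of unity or an eigenspace decomposition. The computation of [DH] is replaced by the fact that $(1-2q)^{-1/2}$ has a nonzero coefficient at $q^r$. Beyond the definitions we use only the classical theory of algebraic groups and Lie algebras. The structure theorem of [W] is recovered at the end.

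\bigskip
Several ingredients have earlier sources. Splittings of $\bG$ as in lemma 1 are known by other methods ([Ko], [W], [Ga]). Our proof imitates the classical one for the Cartan decomposition, and $(\g,\g_+)$ is treated as a symmetric pair in [DP]. The idea of solving $D_xf=1$ in lemma 2 is from [Sh], section 3. Lemma 3 is a streamlined form of the weight argument of [DH] and [Sh], section 2. The element $z$ of lemma 4 is due to [DH], and its description as a Berezin integral goes back to [DP]. The density that we use occurs in the formula of [CZ] for the integral on $OSp(1|2r)$.

\heading{Points and representations}
Let $A$ be the Hopf superalgebra of $\bG$, with counit $e$, and let $J$ be the nilpotent ideal generated by $A_-$. By Cartier's theorem $B=A/J$ is reduced, so $G=Spec(B)$. The letter $R$ denotes a finitely generated supercommutative $k$-algebra.

\bigskip
The even linear maps $A\to R$ form an associative algebra $C(R)$ under convolution, with unit $e$. The algebra homomorphisms among them form the group $\bG(R)$, and those which kill $A_-$ form $G(R)$. The derivations at $e$ form the Lie algebra
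$$\g(R)=(\g_+\otimes R_+)\oplus(\g_-\otimes R_-)\ ,$$
where $x\otimes\tau$ is the map $f\mapsto x(f)\tau$. A representation $M$, that is an $A$-comodule, gives an algebra homomorphism $C(R)\to End_R(M\otimes R)$. This restricts to the actions of $\bG(R)$ and of $\g(R)$. We let $\bG$ act on $A$ by right translations. Then $x\in\g$ acts by the left-invariant superderivation $D_x$, and $D_x^2=\frac12D_{[x,x]}$ for odd $x$.

\para{Semisimplicity} The following standard conditions are equivalent: $Rep_k(\bG)$ is semisimple; the functor $M\mapsto M^{\bG}$ is exact; there is an equivariant linear form $\int:A\to k$ with $\int1=1$. (Use duals and tensor products, and the fact that $A$ is an injective comodule and a union of finite dimensional ones.) For an ordinary algebraic group they hold if and only if the group is reductive, i.e. has trivial unipotent radical.

\para{The orthosymplectic algebra} For a symplectic space $(V,\omega)$ of dimension $2r$, the superalgebra $spo(1,2r)$ has even part $sp(V)$ and odd part $V$. The bracket of two odd elements is given by the isomorphism $S^2V\cong sp(V)$,
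\begin{equation}
[v,w]\,u=\omega(v,u)\,w+\omega(w,u)\,v\ .
\end{equation}

\heading{The polar decomposition}
The ideal of $R$ generated by $R_-$ is nilpotent. Hence the maps with values in it form a nilpotent ideal $I$ of $C(R)$, and $\exp:I\to e+I$ is a bijection with inverse $\log$.

\bigskip
As usual, $X\in I$ is a derivation if and only if $\exp X\in\bG(R)$. To see this, let $\mu$ be the product of $A$. The three maps sending $u$ to $u\circ\mu$, $u\otimes e$ and $e\otimes u$ are homomorphisms from $C(R)$ to the convolution algebra of even maps $A\otimes A\to R$, and the images of the last two commute. So for $u=\exp X$ the equation $u\circ\mu=(u\otimes e)(e\otimes u)$ is equivalent to $X\circ\mu=X\otimes e+e\otimes X$.

\stmt{Lemma 1}{Every $\gamma\in\bG(R)$ has a unique expression $\gamma=h\exp X$ with $h\in G(R)$ and $X\in\g_-\otimes R_-$.}

\para{Proof} Composition with the parity automorphism of $A$ is an involution $\sigma$ of the algebra $C(R)$, trivial modulo $I$. It preserves $\bG(R)$, with fixed group $G(R)$. Its $(-1)$-eigenspace in $\g(R)$ is $\g_-\otimes R_-$. Put
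$$u=\sigma(\gamma)^{-1}\gamma\ \in\ \bG(R)\cap(e+I)\ .$$
If $\gamma=h\exp X$, then $u=\exp(2X)$, which proves uniqueness. For existence define $X=\frac12\log u$. This is a derivation, and $\sigma(u)=u^{-1}$ gives $\sigma(X)=-X$. Finally $h=\gamma\exp(-X)$ satisfies $\sigma(h)=\gamma u^{-1}\exp X=h$. QED

\bigskip
The decomposition is natural in $R$, and for $h'\in G(R)$
\begin{equation}
(h\exp X)\,h'=hh'\exp\bigl(Ad(h')^{-1}X\bigr)\ .
\end{equation}
By Yoneda's lemma, each $\theta\in\g_-^*$ defines an odd function $f_\theta\in A$ by the rule $f_\theta(h\exp X)=\theta(X)$.

\stmt{Corollary 1}{
\begin{enumerate}
\item[(i)] There is a $G$-equivariant algebra homomorphism $B\to A$.
\item[(ii)] $D_yf_\theta=-f_{\theta\circ ad(y)}$ for $y\in\g_+$, and $D_xf_\theta\equiv\theta(x)$ modulo $J$ for $x\in\g_-$.
\item[(iii)] A vector of a representation is $\bG$-invariant if it is fixed by $G$ and killed by $\g_-$.
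\end{enumerate}}

\para{Proof} By (2) the map $\gamma\mapsto h$ commutes with right translations by $G$, which gives (i). Also by (2), the map $\theta\mapsto f_\theta$ is $G$-equivariant, and differentiation gives the first formula of (ii). For the second take $R=B[\tau]$ with $\tau$ odd, and let $h\in G(R)$ be the projection $A\to B$. The value of $f_\theta$ at $h\exp(x\otimes\tau)=h(e+x\otimes\tau)$ is $\theta(x)\tau$ by the definition of $f_\theta$. It is $h(D_xf_\theta)\tau$ by the definition of convolution. A vector as in (iii) is fixed by every $h$ and every $\exp X$, hence by $\bG(R)$. QED

\heading{A condition on odd elements}
We now go once around the conditions of theorem 2.

\stmt{Lemma 2}{(a) implies (b).}

\para{Proof} Let $\int:A\to k$ be equivariant with $\int1=1$. Composing it with the map $B\to A$ of corollary 1 gives such a form on $B$. Hence $G$ is reductive.

\bigskip
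Suppose $x\in\g_-$ does not lie in $[[x,x],\g_-]$. Choose $\theta\in\g_-^*$ which vanishes on this subspace and has $\theta(x)=1$. By corollary 1 (ii) the even function $u=D_xf_\theta$ lies in $1+J$, so it is a unit, and
$$D_xu=\tfrac12D_{[x,x]}f_\theta=0\ .$$
Therefore $D_x(f_\theta u^{-1})=1$. But $\int$ is equivariant, so it vanishes on $D_x(A)$. This contradicts $\int1=1$. QED

\heading{Highest weights}
We use one fact from the tables of root systems ([B], plates I--IX). In type $C_r$, $r\geq1$, the highest root is $2\varpi_1$, twice the highest weight of the standard representation of $sp(2r)$. (Here $A_1=C_1$ and $B_2=C_2$.) For every other simple Lie algebra the highest root is a fundamental weight or a sum of two distinct ones, so it is not twice an integral weight.

\stmt{Lemma 3}{(b) implies (c).}

\para{Proof} Since $G$ is reductive, $\g_+$ is the sum of its center and its simple ideals, and $\g_-=V_1\oplus\cdots\oplus V_n$ is a sum of irreducible $\g_+$-modules. By (b) we have $\g_-=[\g_+,\g_-]$, so no $V_i$ is trivial. Also by (b), $[x,x]\neq0$ for all odd $x\neq0$.

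\bigskip
Let $v_i\in V_i$ be a highest weight vector, of weight $\lambda_i\neq0$. Then $[v_i,v_i]$ is a highest weight vector in $\g_+$ of weight $2\lambda_i$. So $2\lambda_i$ is the highest root of a simple ideal. By the fact above, this ideal is $sp(V_i)$ and $V_i$ is its standard representation. The center of $\g_+$ and the other simple ideals act trivially on $V_i$.

\bigskip
For $i\neq j$ the ideals $sp(V_i)$ and $sp(V_j)$ are different. Otherwise $x\mapsto[x,x]$ would be a quadratic form on the plane $kv_i+kv_j$ with values in a one dimensional root space, and it would have a nontrivial zero. Thus $V_i\otimes V_j$ is an irreducible module on which two different simple ideals act nontrivially. No such module occurs in $\g_+$, so $[V_i,V_j]=0$.

\bigskip
The irreducible module $S^2V_i\cong sp(V_i)$ occurs exactly once in $\g_+$. By Schur's lemma the bracket on $V_i$, being nonzero, is given by (1) for a suitably scaled symplectic form. Put $\s_i=sp(V_i)\oplus V_i$, and let $\fa$ be the sum of the center of $\g_+$ and the remaining simple ideals. QED

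\heading{The odd sphere}
Let $\s=spo(1,2r)=sp(V)\oplus V$, with enveloping algebra $U$. We construct an averaging operator by integrating over the sphere $t^2+2q=1$ of dimension $0|2r$.

\stmt{Lemma 4}{There is an even element $z\in U$ with counit $1$ such that $\s z\subset U\s_+$.}

\para{Proof} Let $\Lambda$ be the exterior algebra of $V^*$ and $\partial_v$ the contraction with $v\in V$. Define $q\in\Lambda^2V^*$ by $\partial_vq=\omega(v,\cdot)$. Then $q^r$ spans the top degree of $\Lambda$. Put $t=(1-2q)^{1/2}$, using the binomial series.

\bigskip
Let $T\in sp(V)$ act on $\Lambda$ by the derivation with $\xi\mapsto-\xi\circ T$ for $\xi\in V^*$, and let $v\in V$ act by $t\partial_v$. Since $T$ kills $t$, we have $[T,t\partial_v]=t\partial_{Tv}$. Since $t\,\partial_v(t)=-\omega(v,\cdot)$, we have
$$[t\partial_v,t\partial_w]=-\omega(v,\cdot)\,\partial_w-\omega(w,\cdot)\,\partial_v\ ,$$
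and by (1) this is the action of $[v,w]$. So $\Lambda$ is an $\s$-module.

\bigskip
The constant term $\delta\in\Lambda^*$ is killed by $\s_+$. If the lowest nonzero component of $f\in\Lambda$ has degree $d$, then $\delta(t\partial_{v_1}\cdots t\partial_{v_d}f)\neq0$ for suitable $v_1,\dots,v_d$. Hence $U\delta=\Lambda^*$. On the other hand $U/U\s_+$ is spanned by the $2^{2r}$ strictly ordered monomials in a basis of $V$. So $u\mapsto u\delta$ induces an isomorphism
$$U/U\s_+\ \cong\ \Lambda^*\ .$$

Let $\ell(f)$ be the coefficient of $q^r$ in the top component of $t^{-1}f$. Then $\ell(t\partial_vf)=0$, because $\partial_vf$ has no top component. As $V$ generates $\s$, the even form $\ell$ is $\s$-invariant. The expansion of $(1-2q)^{-1/2}$ gives
$$\ell(1)=\frac{1\cdot3\cdots(2r-1)}{r!}\ \neq\ 0\ .$$
Choose an even $z$ with $z\delta=\ell/\ell(1)$. The invariance of $\ell$ says that $\s z\subset U\s_+$. Since $\s$ kills $1\in\Lambda$, the counit of $z$ is $(z\delta)(1)=1$. QED

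\stmt{Lemma 5}{(c) implies (a).}

\para{Proof} Let $M\to M'$ be a surjection in $Rep_k(\bG)$ and $m'\in M'$ a $\bG$-invariant vector. As $G$ is reductive, $m'$ lifts to some $m\in M^G$, which is killed by $\g_+$. Take $z_i\in U(\s_i)$ as in lemma 4. Each $z_i$ commutes with $\fa$ and with the $\s_j$ for $j\neq i$. So $z_1\cdots z_nm$ is killed by $\g$. It still lifts $m'$, since the counits are $1$. Now project this vector to the $G$-invariants of the $G$-module $M^{\g}$. The result lifts $m'$, and it is $\bG$-invariant by corollary 1 (iii). Hence $M\mapsto M^{\bG}$ is exact. QED

\bigskip
This completes the proof of theorem 2.

\para{Proof of theorem 1} Suppose $Rep_k(\bG)$ is semisimple. Then (c) holds, and $\fa$ is a reductive Lie algebra because it is an ideal of $\g_+$. So $G$ and $\g$ are reductive.

\bigskip
Conversely let $G$ and $\g$ be reductive. Since the center is even, $[[x,x],y]$ for odd $x,y$ may be computed modulo the center. So $\g_-=\bigoplus V_i$ with $V_i$ symplectic, and (1) gives $[[x,x],y]=\sum_i2\omega_i(x_i,y_i)\,x_i$. Given $x$, choose $y$ with $2\omega_i(x_i,y_i)=1$ whenever $x_i\neq0$. Then $[[x,x],y]=x$, so (b) holds. QED

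\bigskip
In particular, reductivity of $\bG$ depends only on its connected component.

\heading{Twisted representations}
Let $\varepsilon\in G(k)$ satisfy $\varepsilon^2=1$, and assume that conjugation by $\varepsilon$ is the parity automorphism $\sigma$ of $\bG$. The full subcategory $Rep_k(\bG,\varepsilon)$ consists of the representations on which $\varepsilon$ acts as the parity operator.

\stmt{Lemma 6 {\rm ([W], lemma 12)}}{If one of the categories $Rep_k(\bG,\varepsilon)$ and $Rep_k(\bG)$ is semisimple, so is the other.}

\para{Proof} The subcategory is closed under subquotients, which gives one direction. On any representation $M$, the product of $\varepsilon$ and the parity operator is an involution commuting with $\bG$. So $M=M^+\oplus M^-$, where $M^+$ and the parity shift of $M^-$ lie in $Rep_k(\bG,\varepsilon)$. This gives the other direction. QED

\heading{The structure of reductive supergroups}
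This section is not needed for theorems 1 and 2. We first note that lemma 1 also gives the full faithfulness statement of [W], theorem 4.

\stmt{Lemma 7}{Let $\bG,\bG'$ be supergroups. Let $\phi:G\to G'$ be a homomorphism, and let $\psi:\g\to\g'$ be a $\phi$-equivariant homomorphism of Lie superalgebras extending $Lie(\phi)$. Then
$$h\exp X\ \mapsto\ \phi(h)\exp(\psi X)$$
is a homomorphism $\bG\to\bG'$. It is an isomorphism if $\phi$ and $\psi$ are.}

\para{Proof} By (2) and equivariance, it suffices to check multiplicativity on products $\exp X\exp Y$ with $X,Y\in\g_-\otimes R_-$. The proof of lemma 1 gives the polar decomposition $\exp X\exp Y=\exp Z\exp W$, where
$$W=\tfrac12\log(\exp Y\exp 2X\exp Y)\ ,\quad Z=\log(\exp X\exp Y\exp(-W))\ .$$
By the Campbell--Hausdorff formula, $W$ and $Z$ are universal Lie series in $X,Y$, and they terminate because $I$ is nilpotent. So their formation commutes with $\psi$. Moreover $Z$ is fixed by $\sigma$, hence lies in $\g_+\otimes R_+$. Since $\phi$ induces a homomorphism of convolution algebras, $\phi(\exp Z)=\exp(\psi Z)$. This proves multiplicativity. The last assertion is clear from lemma 1. QED

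\bigskip
Let $Spo(1,2r)$ be the supergroup of automorphisms of $k^{1|2r}$ which preserve a nondegenerate even supersymmetric form and have Berezinian $1$. Its reduced group is $Sp(2r)$ and its Lie superalgebra is $spo(1,2r)$.

\stmt{Theorem 3 {\rm ([W], theorem 6)}}{The reductive supergroups are the semidirect products $\bS\rtimes H$, where $\bS=\prod_rSpo(1,2r)^{n_r}$ and $H$ is a reductive algebraic group which permutes the factors of $\bS$ through a homomorphism from $\pi_0(H)$ to the product of symmetric groups $\Sigma=\prod_r\Sigma_{n_r}$. In the connected case the product is direct.}

\para{Proof} These supergroups satisfy (c). Conversely assume (c), and identify $\s=\bigoplus\s_i$ with the Lie superalgebra of a product $\bS$ as above. Its reduced group is $S=\prod Sp(V_i)$.

\bigskip
An automorphism of $\s$ permutes the simple ideals $sp(V_i)$ of $\s_+$, and hence the $V_i$. It is determined by its action on the $V_i$. It preserves the symplectic forms, because $[[v,v],w]=2\omega(v,w)v$. Thus $Aut(\s)=S\rtimes\Sigma$. The ideal $\s=\g_-+[\g_-,\g_-]$ is $G$-stable, so we get a homomorphism $Ad:G\to S\rtimes\Sigma$.

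\bigskip
As $S$ is semisimple and simply connected, the inclusion $\s_+\subset\g_+$ integrates to a homomorphism $\iota:S\to G$. Its image is normal, since $\s_+$ is $G$-stable. Comparing differentials shows $Ad\circ\iota=id_S$. Hence $G=\iota(S)\rtimes H$ with $H=Ad^{-1}(\Sigma)$. The group $H\cong G/\iota(S)$ is reductive and has Lie algebra $\fa$. It acts on $S$ and on $\s$ through $\Sigma$. So $\bG$ and $\bS\rtimes H$ have the same reduced group, Lie superalgebra and adjoint action. By lemma 7 they are isomorphic. QED

\heading{References}
[B] Bourbaki N., Groupes et alg\`ebres de Lie, chapitres IV--VI, Hermann (1968)

\medskip\noindent
[CZ] Coulembier K., Zhang R.B., Invariant integration on orthosymplectic and unitary supergroups, arXiv:1201.4154

\medskip\noindent
[D] Deligne P., Cat\'egories tensorielles, Moscow Math. J. 2 (2002), 227--248

\medskip\noindent
[DH] Djokovic D.Z., Hochschild G., Semisimplicity of 2-graded Lie algebras II, Illinois J. Math. 20 (1976)

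\medskip\noindent
[DP] Duflo M., Petracci E., Symmetric pairs and Gorelik elements, arXiv:math/0701267

\medskip\noindent
[ES] Entova-Aizenbud I., Serganova V., Jacobson-Morozov lemma for algebraic supergroups, arXiv:2007.08731

\medskip\noindent
[Ga] Gavarini F., Lie supergroups vs. super Harish-Chandra pairs: a new equivalence, arXiv:1609.02844

\medskip\noindent
[Ko] Koszul J.-L., Graded manifolds and graded Lie algebras, in Proceedings of the International Meeting on Geometry and Physics (Florence 1982), Pitagora (1983)

\medskip\noindent
[M] Masuoka A., Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field, Transform. Groups 17 (2012), 1085--1121

\medskip\noindent
[Sh] Sherman A., Two geometric proofs of the classification of algebraic supergroups with semisimple representation theory, arXiv:2012.11317

\medskip\noindent
[W] Weissauer R., Semisimple algebraic tensor categories, arXiv:0909.1793

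\end{document}
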